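# Optimal Gate Counts and Recursions for Commutator Product Formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many exponentials per time step a real product formula for a commutator needs at orders 3, 4 and 5. The answers are 4, 8 and 12, compared with 6, 10 and 16 for the shortest earlier formulas. The repeated part of each formula is given in closed form, and linear terms can be included at the same cost. We also reach orders 6 and 7 with 24 and 28 exponentials per step. We then show that, up to a conjugation that cancels between time steps, exactly $2k$ copies of an $n$th-order formula are needed to gain $k$ orders, for $2\le k\le n+2$. Together these constructions lower the cost per step at every order above two. Without conjugation, $O(k)$ copies suffice for $k<n$. This disproves the conjecture of Chen et al. that a recursion must cost a factor of two per order.

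## I. Introduction

A device that can evolve under two operators $A$ and $B$ can also approximate evolution under their commutator $C=[A,B]$. The basic example is

$$e^{xA}e^{xB}e^{-xA}e^{-xB}=e^{x^2C}+O(x^3).$$

A *product formula* $f(x)$ is a finite product of *gates* $e^{axA}$ and $e^{bxB}$ with real coefficients. It has *order* $p$ if

$$\log f(x)=x^2C+O(x^{p+1})$$

as a series in the free Lie algebra $\mathcal L$ on $A,B$. To simulate a fixed time, one applies $f(x)^r$ with $x\propto r^{-1/2}$. For bounded operators the error is $O(r^{-(p-1)/2})$.

We always merge adjacent gates of the same type. Let $N(f)$ be the number of gates in $f$. The simulation circuit $f^r$ has $G(f)\,r+O(1)$ gates, and we call $G(f)$ the number of *gates per step*. If $f=UKU^{-1}$, then $f^r=UK^rU^{-1}$, and $G(f)$ is the least length of such a $K$. One calls $K$ the *kernel* and $U$ the *processor*.

We say that $K$ has *effective order* $p$ if $e^{P}Ke^{-P}=e^{x^2C}+O(x^{p+1})$ for some Lie series $P$ in $xA,xB$. Any such $e^P$ agrees through order $p$ with a product of gates, because one can correct each degree in turn using iterated group commutators. Effective order $p$ therefore gives a formula of order $p$ with $G\le N(K)$. Processing is a standard tool for differential equations [5–7], and it is known to remove many of the order conditions of a composition [6,7].

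Jean and Koseleff [2] and Childs and Wiebe [3] constructed commutator formulas of every order recursively. Chen, Childs, Hafezi, Jiang, Kim and Xu [1] found a six-gate third-order formula, extended it to include $A+B$, and gave a recursion that gains two orders with four copies. They left the analytical solution of the fourth-order equations open. By counting order conditions, they also conjectured that no recursion costs a factor $2-\epsilon$ per order. Casas, Escorihuela-Tomàs and Moreno Casares [4] then found formulas of orders 4, 5 and 6 with 10, 16 and 26 gates numerically.

For exponentials of sums, Murota, Dai and Koczor [8] recently obtained a gate count polylogarithmic in the inverse error. Our subject is the cost of a prescribed order for commutators.

| Order | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| Earlier | 6 | 10 | 16 | 26 | 50 | 100 | 200 | 400 | 800 | 1600 | 3200 |
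| This paper | **4** | **8** | **12** | 24 | 28 | 50 | 72 | 110 | 128 | 210 | 272 |

*Table I. Gates per step. Bold entries are optimal. For $p\ge7$, the earlier entry is $25\cdot2^{p-6}$, a slight underestimate of what the recursions of [1–3] give when applied to [4].*

### Summary of results

1. The least values of $G$ at orders 3, 4 and 5 are 4, 8 and 12. The same counts suffice for a sum and a commutator together. We also prove that every fourth-order formula has $N\ge10$, so the formula of [4] has minimal length.
2. For $2\le k\le n+2$, the least number of copies that raises order $n$ to effective order $n+k$ is exactly $2k$. The recursions of [1–3] use at least $2^k$.
3. Without a processor, $6k+3$ copies suffice for $2\le k<n$, which is optimal up to a constant factor.

Section II constructs the low-order formulas and Section III the recursions. Section IV applies them to simulation, and Section V lists open problems. The appendices contain the moment expansion, the lower bounds and the existence proofs.

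## II. Low-order product formulas

Take a cyclic sequence $(s_1,t_1),\dots,(s_m,t_m)$ of real pairs, with $(s_0,t_0)=(s_m,t_m)$. Define

$$K=\prod_{i=1}^m e^{(s_i-s_{i-1})xA}e^{(t_i-t_{i-1})xB},\qquad U=e^{t_0xB}e^{s_0xA},\qquad W=UKU^{-1}.\tag{1}$$

The kernel traces a closed polygon with $2m$ horizontal and vertical edges, and $U$ joins it to the origin. The circuit $W^r$ has at most $2mr+3$ gates.

Put alternating signs on the corners of the polygon:

$$\mu(\psi)=\sum_{i=1}^m\bigl[\psi(s_i,t_i)-\psi(s_i,t_{i-1})\bigr],\qquad M_{jl}=\mu(s^jt^l).$$

Let $\mathcal L'=[\mathcal L,\mathcal L]$ and $\mathcal L''=[\mathcal L',\mathcal L']$. A standard calculation, given in Appendix A, shows that

$$\log W\equiv\sum_{j,l\ge1}\frac{M_{jl}\,x^{j+l}}{j!\,l!}\operatorname{ad}_A^{j-1}\operatorname{ad}_B^{l-1}C\pmod{\mathcal L''}.\tag{2}$$

The ideal $\mathcal L''$ vanishes below degree 5, and its elements of degree 5 have the form $[C,Y]$. Consider the conditions

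$$M_{11}=1,\qquad M_{jl}=0\quad(3\le j+l\le p).\tag{3}$$

For $p\le4$ they say that $W$ has order $p$. For $p=5$ they leave only an error $x^5[C,Y]$, which conjugation by $e^{x^3Y}$ removes. It is enough to have $M_{11}>0$, since we can divide all coordinates by $\sqrt{M_{11}}$.

### A. Pure commutator

**Theorem 1.** *There are formulas of orders $3,4,5,6,7$ with $4,8,12,24,28$ gates per step. The first three counts are the least possible.*

We give the constructions here. The lower bounds are in Appendix B.

**Third order.** Center the group commutator at the origin by taking the pairs $(\frac12,\frac12)$ and $(-\frac12,-\frac12)$. Then $M_{11}=1$, and central symmetry makes all moments of odd total degree vanish. Call the resulting formula $W_3$.

**Fourth order.** Define $\lambda\in(1,2)$ by $\lambda+\lambda^{-1}=(1+\sqrt{13})/2$. Then $\lambda^4-\lambda^3-\lambda^2-\lambda+1=0$. Multiplying by $\lambda-1$ gives $2\lambda-1=\lambda^4(2-\lambda)$. Take

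$$s=(1,\lambda,-\lambda,-1),\qquad t=(1,\ \lambda-1,\ 1,\ \lambda^{-1}-1).\tag{4}$$

The moments are

$$M_{jl}=\bigl(1-(-1)^j\bigr)\bigl[(1-t_4^l)-\lambda^j(1-t_2^l)\bigr].$$

The identity for $\lambda$ shows that $(1-t_4^l)/(1-t_2^l)$ equals $\lambda^3,\lambda,\lambda$ for $l=1,2,3$. Hence $M_{31}=M_{12}=M_{13}=0$. Also $M_{21}=M_{22}=0$ and $M_{11}=2(2-\lambda)(\lambda^3-\lambda)>0$.

After rescaling, $W$ is a solution in radicals of the fourth-order problem posed in [1].

**Fifth order.** Let $w\in(\frac12,1)$ be the real root of $w^3+w=1$. Take

$$s=(1,w,1,-1,-w,-1),\qquad t=(-1,1,w,1,-1,-w).\tag{5}$$

Then $M_{jl}=4(w^j+w^l-1)$ when $j$ and $l$ are both odd, and $M_{jl}=0$ otherwise. Thus $M_{11}=4(2w-1)>0$, and all moments of degrees 3, 4 and 5 vanish.

**Sixth order.** The polynomial $12\rho^4-8\rho^3+6\rho^2-1$ changes sign on $(\frac14,\frac12)$. Let $\rho$ be a root there, and put $a=\sqrt\rho$ and $b=(\rho^2+\frac12)^{1/4}$. The equation for $\rho$ is equivalent to $(\rho^2+\frac12)^3=(\rho^3+\frac12)^2$, so

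$$2a^4-2b^4+1=2a^6-2b^6+1=0,\qquad 2a^2-2b^2+1>0.\tag{6}$$

The inequality follows from $\rho>\frac14$.

Write $R_a$ for the two pairs $(a,a),(-a,-a)$, and $\bar R_b$ for $(b,-b),(-b,b)$. Take the twelve pairs

$$R_a,\ R_a,\ (a,-1),\ \bar R_b,\ \bar R_b,\ (b,-1),\ (1,1),\ (-1,-1).\tag{7}$$

This path goes once around $[-1,1]^2$. On the way it makes a detour twice around $[-a,a]^2$, and another twice around $[-b,b]^2$ in the opposite sense.

A detour $D$ can be extracted by writing $VDV'=(VDV^{-1})VV'$. Hence $W$ is a product of five circuits of centered squares, each joined to the origin by some path. Two paths with the same endpoints differ by a closed path, whose logarithm lies in $\mathcal L'$. A circuit of side $y$ therefore equals

$$e^YW_3(yx)^{\pm1}e^{-Y},\qquad Y=\kappa x^2C+O(x^3),$$

for a scalar $\kappa$. By Eq. (2) and central symmetry,

$$\log W_3(x)=x^2C+x^4E_4+x^5[C,Y_3]+x^6E_6+O(x^7)$$

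for some Lie polynomials $E_4,Y_3,E_6$. Thus the logarithm of each circuit is

$$\pm\bigl(y^2x^2C+y^4x^4E_4+y^6x^6E_6\bigr)+[x^2C,O(x^3)]+O(x^7).$$

Through degree 6, the Baker–Campbell–Hausdorff (BCH) formula adds only multiples of $x^6[C,E_4]$ to the sum of these logarithms. By Eq. (6), after rescaling,

$$\log W=x^2C+[x^2C,P]+O(x^7),\qquad P=O(x^3).$$

Conjugation by $e^P$ gives order 6.

**Seventh order.** We use the following parity argument.

**Lemma 1.** *If $K(x)=H(x)H(-x)$ has even effective order $p\ge2$, then it has effective order $p+1$.*

*Proof.* Let $\log K(x)$ be conjugate to $x^2C+x^{p+1}Y+O(x^{p+2})$. Since $K(-x)=H(x)^{-1}K(x)H(x)$, this series is conjugate, by some $e^P$, to $x^2C-x^{p+1}Y+O(x^{p+2})$. Therefore

$$(e^{\operatorname{ad}_P}-1)\,x^2C=-2x^{p+1}Y+O(x^{p+2}).$$

The operator $(e^{\operatorname{ad}_P}-1)/\operatorname{ad}_P$ is $1+O(x)$. Applying its inverse gives $[P_{p-1},C]=-2Y$, where $P_{p-1}$ is the coefficient of $x^{p-1}$ in $P$. Conjugation by $\exp(x^{p-1}P_{p-1}/2)$ removes $Y$. ∎

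Now take the seven pairs

$$R_a,\ (a,-1),\ \bar R_b,\ (b,-1),\ (1,1),\tag{8}$$

followed by their negatives. This polygon consists of the same five circuits as Eq. (7), so it has effective order 6. Its kernel has 28 gates and has the form $H(x)H(-x)$. Lemma 1 gives effective order 7.

### B. Sum and commutator

Fix $c\in\mathbb R$ and put $Z=C+c(A+B)$. As in the corresponding construction of [1], the gate times may now depend nonlinearly on $x$.

**Theorem 2.** *For $p=3,4,5$ there is a product of gates with $\log f=x^2Z+O(x^{p+1})$ and with $4,8,12$ gates per step, respectively. Its gate times are real analytic near $x=0$ and vanish at $x=0$.*

*Proof.* Start from the formula of Theorem 1, setting $x=1$ and working degree by degree. Keep its extra processor fixed when $p=5$. Let $\theta$ consist of the coordinates $s_i,t_i$ and two parameters added to the first two gate times of $K$. Let $\Theta(\theta)$ be the part of $\log f$ of degree at most $p-1$.

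We claim that $d\Theta$ is onto. The two added parameters control degree 1. By Eq. (2), it remains to show that the differentials $dM_{jl}$ with $j,l\ge1$ and $j+l\le p-1$ are independent.

A linear combination of these moments is $\mu(\psi)$ for a polynomial $\psi$ divisible by $st$. Its derivatives in $s_i$ and $t_i$ are, up to sign, the integrals of $\phi=\partial_s\partial_t\psi$ along the edges. So we must show that a polynomial $\phi$ of degree at most $p-3$ with zero mean on every edge is zero. This property is unaffected by rescaling.

- For $p=3$, $\phi$ is constant, so the claim is immediate.
- For $p=4$, the edge midpoints of Eq. (4) include $(0,t_2)$, $(0,t_4)$ and a point with $s=1$. They are not collinear.
- For $p=5$, the edge set of Eq. (5) is invariant under both sign changes and under $s\leftrightarrow t$. We may therefore treat each parity component of $\phi$ separately. The monomials $s,t,st$ have nonzero mean on $\{1\}\times[w,1]$. This leaves $\phi=c_0+c_1s^2+c_2t^2$. Its means on $\{1\}\times[w,1]$, $[w,1]\times\{1\}$ and $\{w\}\times[-1,1]$ are
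$$c_0+c_1+\nu c_2,\qquad c_0+\nu c_1+c_2,\qquad c_0+w^2c_1+c_2/3,$$
where $\nu=(1+w+w^2)/3\in(\frac13,1)$. If all three vanish, the first two give $c_1=c_2$, and the third then gives $\phi=0$.

The implicit function theorem now gives an analytic curve with $\Theta(\theta(\eta))=C+\eta(A+B)$. Along it, the degree-$p$ part of $\log f$ is $O(\eta)$. Substituting $xA,xB,cx$ for $A,B,\eta$ proves the theorem. ∎

For $p=3$, the BCH formula confirms the explicit choice

$$K=e^{(x+h)A}e^{(x+h)B}e^{(-x+h)A}e^{(-x+h)B},\qquad U=e^{-xB/2}e^{-xA/2},\qquad h=cx^2/2.\tag{9}$$

## III. Recursive formulas

Let $f$ have order $n\ge2$, and write $\log f=x^2C+\sum_{j>n}x^jE_j$. A *recursion with $q$ copies* is a product

$$K(x)=\prod_{i=1}^qf(y_ix)^{\varepsilon_i},\qquad y_i\in\mathbb R,\quad\varepsilon_i=\pm1,$$

whose coefficients work for every $f$ of order $n$. Define the power sums $S_j=\sum_i\varepsilon_iy_i^j$. If $S_2\ne0$, we can arrange $S_2=1$ by rescaling and, if necessary, reversing all the signs $\varepsilon_i$.

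### A. Pure commutator

#### 1. Recursion with $2k$ copies

**Theorem 3.** *Let $2\le k\le n+2$. The least number of copies in a recursion of effective order $n+k$ is exactly $2k$.*

*Proof.* We show that the required conditions are

$$S_2=1,\qquad S_j=0\quad(n<j\le n+k).\tag{10}$$

Expand $\log K$ as a Lie series in $C$ and the $E_j$. A term containing exactly one $E_j$ is a multiple of $\operatorname{ad}_C^lE_j$. A term containing at least two is $O(x^{2n+3})$, because the only candidate of order $2n+2$ is $[E_{n+1},E_{n+1}]=0$. Hence

$$\log K=S_2x^2C+\sum_{j>n}S_jx^jE_j+[x^2C,P]+O(x^{2n+3}),$$

where $P$ is linear in the $E_j$. When $S_2=1$, conjugation by $e^P$ cancels the third term. Every other term it creates contains at least two $E_j$. So Eq. (10) is sufficient.

For necessity, fix $j$ with $n<j\le n+k$. By the degree-by-degree construction in Sec. I, there is a formula with

$$\log f=x^2C+x^j\operatorname{ad}_A^{j-2}C+O(x^{n+k+1}).$$

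Keep only terms linear in $B$, and put $z=x\operatorname{ad}_A$. A processor then acts as $e^{\sigma z}$ for some real $\sigma$. Effective order $n+k$ requires

$$S_2+S_jz^{j-2}=e^{-\sigma z}+O(z^{n+k-1}).$$

If $j\ge4$, the coefficient of $z$ gives $\sigma=0$. If $j=3$, the coefficient of $z^2$ does, since $n+k\ge4$. In both cases $S_2=1$ and $S_j=0$.

Lemma 2 in Appendix B shows that Eq. (10) requires $q\ge2k$. Appendix C solves it with $q=2k$. ∎

The case $k=2$ shows that the four-copy recursion of [1] is optimal for a gain of two orders, even if a processor is allowed.

The proof allows the copies to be placed in any order. The two signs occur $k$ times each in our solution when $n$ is odd, and $k+1$ and $k-1$ times when $n$ is even. One gate is saved wherever a copy meets an inverse copy, including at the junction between steps. Thus

$$G\le2k\bigl(N(f)-1\bigr)+\begin{cases}0,&n\text{ odd},\\2,&n\text{ even}.\end{cases}\tag{11}$$

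Symmetry gives one further order. There are $d=\lceil n/2\rceil+1$ even integers in $(n,2n+2]$. Appendix C gives an alternating product $H$ of $2d+1$ copies whose power sums vanish at these integers and whose $S_2$ is positive. All odd power sums of $H(x)H(-x)$ vanish, so after rescaling it satisfies Eq. (10) with $k=n+2$. Lemma 1 then gives order $2n+3$ with

$$G\le(4d+2)\bigl(N(f)-1\bigr)+2.\tag{12}$$

The entries of Table I for orders 8 to 13 follow from Eqs. (11) and (12), using the base formulas of [1,4] with $(n,N)=(3,6),(4,10),(5,16)$. At each higher order $p$, Eq. (11) improves on the earlier count when applied to an earlier formula of order $n=\lceil(p-2)/2\rceil$.

#### 2. Recursion without a processor

To iterate a recursion, we need to control the full length $N$.

**Theorem 4.** *Let $k\ge2$ and $n+k\le4\lfloor n/2\rfloor+1$. There is a recursion of order $n+k$ with at most $6k+3$ copies. For even $k$, $6k+1$ copies suffice.*

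*Proof.* Put $X=e^{x^2C}$ and write $f(x)=(1+R(x))X$, so that $R=O(x^{n+1})$. For $a^2-b^2=1$, define

$$g(a,b)=f(ax)f(bx)^{-1}=(1+R(ax))\,X\,(1+R(bx))^{-1}.$$

Then $g(a,b)=(1+D)X$, where

$$D=R(ax)-XR(bx)X^{-1}+O(x^{2n+2}).$$

All these products approximate the same $X$. If we multiply them with alternating exponents, as is also done in [8], the inner factors of $X$ cancel:

$$g_1g_2^{-1}g_3\cdots g_{2m+1}=\Bigl(1+\sum_i(-1)^{i-1}D_i\Bigr)X+O(x^{2n+2}).$$

Since $n+k\le2n+1$, this product has order $n+k$ provided that

$$\sum_i(-1)^{i-1}a_i^j=\sum_i(-1)^{i-1}b_i^j=0\qquad(n<j\le n+k).\tag{13}$$

Let $k_e$ and $k_o$ count the even and odd $j$ in this range. Appendix C solves Eq. (13) with one factor $g(1,0)=f$ and $4k_e+2k_o$ further factors. The number of copies is $8k_e+4k_o+1$. Since $k_e+k_o=k$ and $|k_e-k_o|\le1$, this gives the stated bounds. ∎

The lower bound of Theorem 3 applies here too, so the optimal number of copies is $\Theta(k)$.

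For every $n\ge6$, Theorem 4 gains six orders with 37 copies. The cost per order is $37^{1/6}<1.83$, below the factor of two conjectured to be necessary in [1].

Larger steps do better. Starting from the six-gate formula of [1] and taking $n=2^i+1$ and $k=2^i$ gives order $p=2^\ell+1$ with

$$N\le6\prod_{i=1}^{\ell-1}(6\cdot2^i+1)=p^{\frac12\log_2p+O(1)}.$$

### B. Sum and commutator

The recursive constructions and Lemma 1 use only the expansion of $\log f$ in powers of $x$. They remain valid, with the same coefficients, when $C$ is replaced by $Z=C+c(A+B)$. In the resulting series $P$, the coefficient of $x^j$ has degree at most $j$ in $A,B$. The processor can therefore be built from gates whose times are polynomials in $x$ vanishing at zero. Each formula of Theorem 2 can serve as a base formula.

## IV. Applications to quantum simulation

Let $A,B$ be bounded, and consider the target $\exp(\alpha(A+B)+\beta[A,B])$ with $\beta\neq0$. We may assume $\beta>0$ by exchanging $A$ and $B$. The construction of [1] uses $6r$ gates and has error $O(r^{-1})$. Theorem 2, with $c=\alpha/\beta$ and $x=\sqrt{\beta/r}$, gives the following.

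| Order | Total gates | Error |
|---|---|---|
| 3 | $4r+3$ | $O(r^{-1})$ |
| 4 | $8r+3$ | $O(r^{-3/2})$ |
| 5 | $12r+O(1)$ | $O(r^{-2})$ |

For example, the fermion chain of [1] has Hamiltonian $t_1(H_0+H_1)+it_2[H_0,H_1]$. Here $H_0$ and $H_1$ are the hopping terms on the even and odd bonds of $L$ sites. Each exponential is a layer of $L/2$ two-site gates. Equation (9) lowers the total from $3rL$ to $(2r+\frac32)L$ at the same rate of convergence. The fifth-order formula uses $(6r+O(1))L$ two-site gates and converges quadratically in $r$.

## V. Discussion

*Error constants.* Our optimality statements concern the number of gates at a given order. We have not optimized the error constants or tested the formulas numerically. The coordinates in Sec. II are of moderate size, but the existence proofs in Appendix C use large coefficients. Smaller solutions of Eqs. (10) and (13) would be preferable in practice.

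*Higher orders.* We do not know whether 24 and 28 are optimal at orders 6 and 7. Theorems 3 and 4 concern a single recursive step that roughly doubles the order at most. They do not determine the least possible growth of $N$ with $p$.

*Time dependence.* Processors cancel exactly when consecutive steps are identical. For time-dependent targets such as counterdiabatic driving, the mismatch between neighboring processors needs a separate analysis.

## Appendix A: The moment expansion

Set $x=1$ and $U(s,t)=e^{tB}e^{sA}$. Since $U(s,t)e^{(s'-s)A}=U(s',t)$, Eq. (1) telescopes to

$$W=\prod_iU(s_i,t_{i-1})\,e^{(t_i-t_{i-1})B}\,U(s_i,t_i)^{-1}.$$

The $i$th factor equals $e^{t_{i-1}B}e^{(t_i-t_{i-1})(B+Y_i)}e^{-t_iB}$, where

$$Y_i=e^{s_i\operatorname{ad}_A}B-B=\sum_{j\ge1}\frac{s_i^j}{j!}\operatorname{ad}_A^{j-1}C.$$

This factor is the ordered exponential of $e^{t\operatorname{ad}_B}Y_i$ from $t=t_{i-1}$ to $t=t_i$. All these elements lie in $\mathcal L'$ and so commute modulo $\mathcal L''$. Therefore

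$$\log W\equiv\sum_i\int_{t_{i-1}}^{t_i}e^{t\operatorname{ad}_B}Y_i\,dt,$$

which is Eq. (2).

## Appendix B: Lower bounds

### 1. Power sums

**Lemma 2.** *If $S_2\ne0$ and $S_j=0$ for $n<j\le n+k$, then at least $2k$ of the $y_i$ are nonzero.*

*Proof.* Let $\omega(y)$ be the sum of $\varepsilon_i\operatorname{sgn}(y_i)$ over those $i$ for which $y$ lies between $0$ and $y_i$. This function is integer valued and compactly supported, and

$$S_j=j\int y^{j-1}\omega(y)\,dy.$$

Thus $y^n\omega$ is nonzero and orthogonal to all polynomials of degree less than $k$. It changes sign at least $k$ times, since otherwise one such polynomial would share its sign pattern.

Choose $z_0<\dots<z_k$, distinct from $0$ and the $y_i$, at which $y^n\omega$ is nonzero with alternating signs. These points cut the line into $k$ bounded and two unbounded intervals. Away from zero, each $y_i$ contributes a unit jump to $\omega$.

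A bounded interval that avoids zero must contain at least two of the $y_i$, because $\omega$ changes sign across it. An unbounded interval that avoids zero must contain at least one. Only one interval contains zero, so the total is at least $(2k+2)-2$. ∎

### 2. Gates per step

Let $f=VKV^{-1}$ have order $p$, with $K$ shortest. The total $A$-time and $B$-time of $K$ vanish. After a cyclic shift, $K$ therefore has the form (1) with $2m=G(f)$.

Translate the polygon so that $U$ has the same total times as $V$. Then $\log(VU^{-1})\in\mathcal L'$, so $\log f\equiv\log W$ modulo $\mathcal L''$. The commutators in Eq. (2) form the standard basis of $\mathcal L'/\mathcal L''$. Hence Eq. (3) is necessary.

In particular $m\ge2$, which proves $G\ge4$. Below we pad a short polygon by repeating pairs.

**Order 4 requires $G\ge8$.** Suppose $m=3$. The bilinear form $\langle u,v\rangle=\sum_iu_i(v_i-v_{i-1})$ is nondegenerate on $\mathbb R^3$ modulo constant vectors. We have $M_{jl}=\langle s^j,t^l\rangle$, with powers taken entrywise.

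If $t^2$ were constant, then $M_{13}$ would be a nonzero multiple of $M_{11}$. So $t^2$ is not constant, and likewise $s^2$ is not. Since $\langle s,t\rangle=1$ and $\langle s,t^2\rangle=0$, the vectors $t,t^2$ form a basis modulo constants. But $s^2$ is orthogonal to both, so it is constant. This is a contradiction.

**Order 5 requires $G\ge12$.** Suppose $m=5$. Regard $\mu$ as an integer signed measure. Its total absolute mass is at most 10. Let $\Sigma$ be its support. Since $\mu$ annihilates functions of $s$ alone or $t$ alone, Eq. (3) says that

$$\mu(\psi)=\partial_s\partial_t\psi(0,0)\qquad(\deg\psi\le5).\tag{14}$$

We first find a nonzero polynomial $Q$ of degree at most 2 that vanishes on $\Sigma$ with at most one exception. This is immediate if $s^2$ and $t^2$ are linearly dependent on $\Sigma$.

Otherwise, $s^2\mu$ and $t^2\mu$ are independent measures on $\Sigma$ that annihilate all cubics. So $\Sigma$ imposes at most $|\Sigma|-2$ conditions on the ten-dimensional space of cubics. Enlarge $\Sigma$ to ten points, choosing each new point off all lines through two earlier points. Two independent cubics vanish at these ten points. By Bézout's theorem, their homogenizations have a common factor.

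- If the greatest common factor has degree 2, the linear cofactors have at most one common zero. The common factor is the required $Q$.
- If it has degree 1, the quadratic cofactors have at most four common zeros. Then six of the ten points lie on a line, and by construction they all belong to $\Sigma$. Among any six of the ten cyclically ordered corners, two are adjacent. The line is therefore parallel to an axis, say $s=\text{const}$. Each $s_i$ accounts for two corners, so three of the $s_i$ coincide and $s$ takes at most three values. By the Vandermonde determinant, $M_{21}=M_{31}=M_{41}=0$ then forces $M_{11}=0$. So this case cannot occur.

We now have $Q\mu=c\,\delta_z$ for some scalar $c$ and point $z$. Applying Eq. (14) to $Q\cdot(s^2+t^2)$ gives $c|z|^2=0$. Applying it to $Qst$, $Qs$ and $Qt$ then shows that $Q$ has no constant or linear part. Thus $Q$ is a nonzero quadratic form vanishing on all of $\Sigma$. It follows that $\Sigma$ lies in the union of two distinct lines through the origin.

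Take linear coordinates $\xi,\zeta$ with these lines as axes, so that $\mu(\xi\zeta)=0$. By Eq. (14), the pairing $\mu(\ell\ell')$ on linear forms is nondegenerate. Hence $\mu(\xi^2)$ and $\mu(\zeta^2)$ are both nonzero. Also $\mu(\xi^j)=\mu(\zeta^j)=0$ for $j=3,4,5$.

Lemma 2, with $n=2$ and $k=3$, shows that each axis carries absolute mass at least 6 away from the origin. The total is at least 12, a contradiction. This completes the proof of Theorem 1. ∎

### 3. Length at fourth order

Suppose that a fourth-order formula has at most nine gates. After exchanging $A,B$ if necessary and padding, it has the form (1) with $m=5$ and $s_5=t_5=t_4=0$. Then

$$M_{jl}=\sum_{i=1}^3t_i^l(s_i^j-s_{i+1}^j).$$

Put $d_i=s_i-s_{i+1}$, $u_i=s_i+s_{i+1}$ and $v_i=t_id_i$. The order conditions become

$$\sum v_i\ne0,\qquad \sum v_it_i=\sum v_it_i^2=\sum v_iu_i=\sum v_it_iu_i=\sum v_i(3u_i^2+d_i^2)=0.$$

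The vector $t\in\mathbb R^3$ is not constant, and the nonzero vector $(v_it_i)$ is orthogonal to $1$, $t$ and $u$. Hence $u=\alpha+\beta t$. The condition $\sum v_iu_i=0$ gives $\alpha=0$. It follows that $\sum v_iu_i^2=\sum v_id_i^2=0$.

If $\beta=0$, then $d_i^2=4s_1^2$ for every $i$. This forces $s_1=0$ and hence $v=0$, a contradiction.

If $\beta\ne0$, then $\beta v_i=s_i^2-s_{i+1}^2$, and

$$0=\beta\sum v_i(u_i^2+d_i^2)=2(s_1^4-s_4^4).$$

The coordinates are real, so $\beta\sum v_i=s_1^2-s_4^2=0$. This is again a contradiction. Thus $N\ge10$. ∎

## Appendix C: Existence of the recursive formulas

We use the generalized Vandermonde theorem: a square matrix $(z_i^{\alpha_j})$ is invertible when the $z_i$ are distinct and positive and the real exponents $\alpha_j$ are distinct.

### 1. Equation (10) with $2k$ copies

For small $\eta>0$, take the following values of $(y,\varepsilon)$, where $i=1,\dots,k-1$:

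$$(1,+),\qquad(-c,(-1)^n),\qquad\Bigl(\frac{i+\eta^{n+2}\delta_i}{\eta},+\Bigr),\qquad\Bigl(\frac i\eta,-\Bigr).$$

Then $S_j=1+(-1)^{n+j}c^j+\eta^{n+2-j}T_j$, where

$$T_j=\eta^{-n-2}\sum_i\bigl[(i+\eta^{n+2}\delta_i)^j-i^j\bigr].$$

Each $T_j$ is a polynomial in $\delta$ and $\eta$, equal to $j\sum_ii^{j-1}\delta_i$ at $\eta=0$. We must solve

$$1-c^{n+1}+\eta T_{n+1}=0,$$

$$\eta^{j-n-2}\bigl(1+(-1)^{n+j}c^j\bigr)+T_j=0\qquad(n+2\le j\le n+k).$$

At $\eta=0$, take $c=1$ and the unique $\delta$ with $T_{n+2}=-2$ and $T_j=0$ for $n+2<j\le n+k$. The Jacobian in $(c,\delta)$ is block triangular. Its diagonal blocks are $-(n+1)$ and a generalized Vandermonde matrix with rescaled rows. The implicit function theorem gives a real solution for all small $\eta$.

It remains to check that $S_2\ne0$. For even $n$, $S_2\to2$ as $\eta\to0$. For odd $n\ge3$,

$$S_2=1-c^2+O(\eta^n)=-\frac{2\eta}{n+1}\,T_{n+1}\big|_{\eta=0}+O(\eta^2).$$

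If $T_{n+1}$ vanished at $\eta=0$, then $T_j=0$ would hold there for $k-1$ distinct values of $j$. That would force $\delta=0$, contrary to $T_{n+2}=-2$. Hence $S_2\ne0$ for small $\eta>0$.

### 2. The symmetric recursion

Take $(1,+)$ together with $((i+\delta_i)/\eta,+)$ and $(i/\eta,-)$ for $i=1,\dots,d$. The equations are

$$\eta^j+\sum_i\bigl[(i+\delta_i)^j-i^j\bigr]=0$$

for the $d$ even integers $j\in(n,2n+2]$. They hold at $\eta=0$, $\delta=0$, where the Jacobian $(j\,i^{j-1})$ is invertible. The solution satisfies $\delta=O(\eta^{n+1})$. Therefore $S_2=1+O(\eta^{n-1})$ is positive for small $\eta$.

### 3. Equation (13)

Write $a=\sigma\sqrt u$ and $b=\sigma'\sqrt{u-1}$, with $u\ge1$ and signs $\sigma,\sigma'$. Let $\varepsilon$ denote the exponent of the factor $g(a,b)$, and put $h=\lfloor n/2\rfloor+1$.

The equations with even $j$ say that $\sum\varepsilon F(u)=0$ for every $F$ in

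$$\mathcal V=\operatorname{span}\{u^l,\ (u-1)^l:\ h\le l<h+k_e\}.$$

The hypothesis $n+k\le4(h-1)+1$ gives $k_e\le h-1$.

Suppose that $u^hF_1+(u-1)^hF_2$ is constant, with $\deg F_1,\deg F_2<k_e$. Differentiating gives

$$u^{h-1}Q_1+(u-1)^{h-1}Q_2=0,\qquad\deg Q_1,\deg Q_2<h-1.$$

Coprimality forces $Q_1=Q_2=0$, and hence $F_1=F_2=0$. Thus $\mathcal V$ has dimension $2k_e$ and contains no nonzero constant. Choose a basis of monic polynomials with distinct positive degrees.

Since $k\ge2$, we have $k_o\le2k_e$. Besides $g(1,0)$ with exponent $+1$, use these factors:

- For $1\le i\le k_o$, take four factors, one for each $(\sigma,\sigma')$, with
$$\varepsilon=\sigma\sigma',\qquad u=\eta^{-2}(i+\sigma\sigma'\delta_i+\sigma'\delta_i'+\sigma\delta_i'').$$
- For $k_o<i\le2k_e$, take two factors, with
$$\varepsilon=\pm1,\qquad\sigma=\sigma'=1,\qquad u=\eta^{-2}(i+\varepsilon\delta_i).$$

These are $4k_e+2k_o$ factors, half with each exponent, so the whole product can be arranged alternately.

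Rescale the equations into three groups:

$$\eta^{2\deg F}\sum\varepsilon F(u)=0,\qquad\eta^j\sum\varepsilon a^j=0,\qquad\eta^j\sum\varepsilon b^j=0.$$

Here $F$ runs over the basis and $j$ over the odd integers in $(n,n+k]$. The left sides extend smoothly to $\eta=0$. The contribution of $g(1,0)$ vanishes there, because all the degrees are positive. The other contributions cancel when $\delta=\delta'=\delta''=0$.

At this point the first group has zero derivative in $\delta'$ and $\delta''$. The second has zero derivative in $\delta''$, and the third has zero derivative in $\delta'$. The Jacobian is therefore block triangular. Up to nonzero row and column factors, its diagonal blocks are

$$(i^{\deg F-1}),\qquad(i^{j/2-1}),\qquad(i^{j/2-1}).$$

All three are invertible. The implicit function theorem gives a real solution for small $\eta>0$, with $u>1$ in every added factor. This completes the proof of Theorem 4. ∎
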